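# The triangle Ramsey number of every complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox, Tidor and Zhang proved that, for sufficiently large $t$, every $K_t$-Ramsey graph has at least $\binom{r(K_t)}3$ triangles. We prove this for every $t\ge3$, and show that equality forces a copy of $K_{r(K_t)}$. This settles the triangle case of a question of Spiro. The main tool is a sharp linear inequality between the numbers of edges, triangles and copies of $K_4$ in a graph of given chromatic number.

## 1. Introduction

A graph is *$K_t$-Ramsey* if every two-colouring of its edges contains a monochromatic $K_t$. Let $r(K_t)$ be the Ramsey number, and let $r_{K_s}(K_t)$ be the least number of copies of $K_s$ in a $K_t$-Ramsey graph. Following a question of Spiro, Fox, Tidor and Zhang [6] conjectured that
$$r_{K_s}(K_t)=\binom{r(K_t)}s\qquad\text{for all } s\le t.$$

**Previous results.** The case $s=2$ is due to Chvátal (see [3]). Fox, Tidor and Zhang [6, Theorem 1.3] proved the case $s=3$ for sufficiently large $t$, and proposed extending it to all $t$. They deduced it from a colouring theorem [6, Theorem 1.5]: for some large unspecified constant $c$, a graph of chromatic number $r$ in which every edge lies in at least $c$ triangles has at least $\binom r3$ triangles.

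Chen [2] recently proved their conjecture that, for some $c_0>0$, the same conclusion holds for graphs of chromatic number $r$ with at most $c_0r^3\log^2r$ edges. Thus $c=1$ suffices when $r$ is sufficiently large. That proof is also asymptotic and handles small $r$ by decreasing $c_0$, so it does not remove the restriction on $t$. Off-diagonal versions of the problem were studied by Luo and Xu [12].

**New results.** We remove the restriction on $t$ and determine the extremal graphs.

**Theorem 1.** *Let $t\ge3$ and $r=r(K_t)$. Every $K_t$-Ramsey graph either contains $K_r$ or has more than $\binom r3$ triangles. In particular,*
$$r_{K_3}(K_t)=\binom{r(K_t)}3\qquad\text{for every } t\ge 3.$$

For $t\ne4$ this follows from an explicit form of the colouring theorem.

**Theorem 2.** *Let $\chi(G)\ge r$, and let every edge of $G$ lie in at least $c$ triangles. Suppose that*

*(a) $c\ge2$ and $r\le 2c+2$, or*

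*(b) $c\ge6$ and $c(r-2)\ge240$.*

*Then $G$ contains $K_r$ or has more than $\binom r3$ triangles. In particular, $c=11$ suffices for all $r$, and $c=6$ suffices for all $r\ge42$.*

The case $t=4$ also needs a structural lemma on Ramsey-minimal graphs (Section 6). Section 7 includes a multicolour version. The conjecture for $s\ge4$ is not addressed here.

**Method.** As in [6], we repeatedly delete an independent set from a critical graph. Turán's theorem alone loses half the number of edges, so a gain is needed. We obtain it from a weighted form of an exchange argument of Fajtlowicz [5]. That argument gains nothing near a large clique. We compensate by also counting copies of $K_4$, and remove this extra term at the end with an inequality of Kruskal–Katona type.

## 2. Preliminaries

Write $e(H)$, $T(H)$ and $Q(H)$ for the numbers of edges, triangles and copies of $K_4$ in $H$. Write $T(v)$ and $Q(v)$ for the numbers of those containing the vertex $v$. We identify a vertex set with the subgraph it induces. For vertex weights $y$, put $y(S)=\sum_{v\in S}y_v$, and let $\alpha_y(S)$ be the largest weight of an independent subset of $S$.

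A graph is *$k$-critical* if it has chromatic number $k$ and all its proper induced subgraphs are $(k-1)$-colourable. Such a graph has minimum degree at least $k-1$. If it is a join, then its factors are critical and their chromatic numbers sum to $k$.

We use four known results.

* **(P1)** [6, Theorem 2.2] If $\chi(H)\ge k$, then $T(H)+\frac12e(H)\ge\binom k3+\frac12\binom k2=\frac12\sum_{i=0}^{k-1}i^2$.
* **(P2)** (Gallai [7]) A $k$-critical graph that is not a join has at least $2k-1$ vertices.
* **(P3)** (Kostochka–Yancey [11]) For $k\ge4$, an $n$-vertex $k$-critical graph $H$ satisfies $2e(H)\ge(k-1)n+\frac{k-3}{k-1}(n-k)$.
* **(P4)** (Goodman [8]) An $n$-vertex graph with independence number at most $2$ has at least $n(n-1)(n-5)/24$ triangles.

(P2) and (P3) are usually stated for edge-critical graphs. The forms above follow by passing to a spanning edge-critical subgraph.

For a vertex $u$, put
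$$x_u=\sqrt{2T(u)+\deg u}.$$

**Lemma 3.** *For all nonnegative weights $y$,*
$$\sum_{v\in N(u)}\sqrt{y_v}\le x_u\sqrt{\alpha_y(N(u))}.$$
*In particular, $\deg(u)^2\le x_u^2\,\alpha(N(u))$. If $H$ has $n$ vertices, none isolated, then $(2e(H)/n)^2\le\alpha_{x^2}(H)$.*

*Proof.* We use the Caro–Wei argument. Let $s_v$ be the degree of $v$ inside $N(u)$. Order $N(u)$ randomly and keep the vertices that precede all their neighbours. This gives $\sum_v y_v/(s_v+1)\le\alpha_y(N(u))$. Since $\sum_v(s_v+1)=x_u^2$, Cauchy–Schwarz proves the first claim. The second is the case $y=1$. For the third, take $y_v=x_v^2$ and use $\frac{x_u}{x_v}+\frac{x_v}{x_u}\ge2$:
$$2e(H)\le\sum_u\sum_{v\in N(u)}\frac{x_v}{x_u}\le n\sqrt{\alpha_{x^2}(H)}.\qquad\square$$

Call a $k$-critical graph *terminal* if it is complete, or is a join, or has $\alpha=2$ and $k\ge5$. The next lemma uses the computation in [6, Corollary 3.2].

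**Lemma 4.** *A terminal $k$-critical graph $H\ne K_k$ has $T(H)>\binom k3$.*

*Proof.* If $H$ is the join of $A$ and $B$, then
$$T(H)=\big(T(A)+\tfrac12e(A)\big)+e(A)\big(|B|-\tfrac12\big)+e(B)\big(|A|-\tfrac12\big)+\big(T(B)+\tfrac12e(B)\big).$$
By (P1) and the minimum degree bound, no term increases when $A$ and $B$ are replaced by cliques with the same chromatic numbers. One factor, say $A$, is not complete. Then $e(A)>\binom{\chi(A)}2$, so the inequality is strict.

If $H$ is not a join, then $\alpha(H)=2$ and $k\ge5$. Now (P2) and (P4) give $T(H)\ge(2k-1)(k-1)(k-3)/6>\binom k3$. $\square$

A *descent* in $G$ is a sequence of induced subgraphs $H_r\supset H_{r-1}\supset\dots\supset H_j$ in which $H_k$ is $k$-critical and $H_{k-1}\subseteq H_k-I_k$ for a maximum independent set $I_k$ of $H_k$. For $k\ge2$, a descent can be continued with any choice of $I_k$. Put
$$\varepsilon_k=e(H_k)-e(H_{k-1}),\qquad\text{so that}\qquad \varepsilon_k\ge\alpha(H_k)(k-1).\tag{1}$$
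If every edge of $G$ lies in at least $c$ triangles, then every subgraph $S$ satisfies
$$T(G)-T(S)\ge\tfrac c3\big(e(G)-e(S)\big).\tag{2}$$

**Proof of Theorem 2(a).** Run a descent from $H_r$ to the first terminal graph $H_j$. By Lemma 4 we may assume $j<r$. For $k>j$, either $\alpha(H_k)\ge3$, or $\alpha(H_k)=2$ and $k\le4$. So (1) gives $\frac c3\varepsilon_k\ge\binom{k-1}2$, with strict inequality if $k<2c+2$. By (2) and Lemma 4,
$$T(G)\ge\binom j3+\sum_{k=j+1}^r\binom{k-1}2=\binom r3.$$
Equality requires $r=2c+2\ge6$, $H_{r-1}=K_{r-1}$ and $\varepsilon_r=3(r-1)$. But then (P2) gives
$$\varepsilon_r\ge\tfrac12(2r-1)(r-1)-\tbinom{r-1}2=\tfrac12(r+1)(r-1)>3(r-1),$$
a contradiction. $\square$

## 3. An exchange lemma

**Lemma 5.** *Let $b>0$, and give the vertices of $H$ weights $g_v\ge b$. Let $I$ be an independent set of maximum weight $W=g(I)$. There are numbers $Z_u\ge0$, for $u\in I$, such that*
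$$\sum_{v}(g_v+b)=\sum_{u\in I}(g_u+b)(1+Z_u),$$
*and the following hold for each $u\in I$.*

*(i) $Z_u\le\frac12x_u\sqrt{W/g_u+3}$.*

*(ii) If $g_ug_v\ge16b^2$ for all $v$, then $Z_u\le\frac12\big(x_u\sqrt{W/g_u}+\chi(N(u))\big)$.*

*Proof.* Every $v\notin I$ has a neighbour in $I$. Let $v$ distribute the amount $g_v+b$ among its neighbours $u\in I$ in proportion to $\min(g_u,g_v)$. Fix $u\in I$. Write $(g_u+b)z_v$ for the amount it receives from $v$, and put $Z_u=\sum_{v\in N(u)}z_v$. The stated identity follows.

For $v\in N(u)$ define
$$s_v=g\big((N(v)\cap I)\setminus\{u\}\big),\qquad a_v=\frac{g_v}{g_u},\qquad y_v=\frac{\max(g_v-s_v,0)}{g_u}.$$
Then
$$\alpha_a(N(u))\le W/g_u,\qquad \alpha_y(N(u))\le1.\tag{3}$$
The first bound is clear. For the second, let $J\subseteq N(u)$ be independent, with $y_v>0$ for all $v\in J$. The set $(I\setminus N(J))\cup J$ is independent, so $g(J)\le g(I\cap N(J))\le g_u+s(J)$. This says that $y(J)\le1$.

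Fix $v\in N(u)$ and drop the subscript $v$ from $a,y,z$. Put $m=\min(1,a)$ and $\phi=(g_v+b)/(g_u+b)$. Then $0\le y\le m$. The other neighbours $u'$ of $v$ in $I$ satisfy
$$\sum_{u'}\min(g_{u'},g_v)\ge\min(s_v,g_v)=(a-y)g_u.$$
Hence
$$z\le\frac{\phi m}{m+a-y}.\tag{4}$$

We claim that $z\le\frac12\sqrt{a+3y}$, and that $z\le\frac12(\sqrt a+y)$ under the hypothesis of (ii). The right side of (4) is convex in $y$, and both claimed bounds are concave in $y$. So it suffices to compare them at $y=0$ and $y=m$.

If $a\ge1$, then $\phi\le a$. The two endpoint values of (4) are at most $a/(1+a)\le\frac12\sqrt a$ and $1$, as required.

If $a\le1$, then $\phi\le\sqrt a$, because $(s+b)/\sqrt s$ is increasing for $s\ge b$. The endpoint values are $\phi/2$ and $\phi$. It only remains to check that $\phi\le\frac12(\sqrt a+a)$ under the hypothesis of (ii). That hypothesis gives $4b\le g_u\sqrt a$, so
$$\phi-a=\frac{(1-a)b}{g_u+b}\le\frac{2b(1-\sqrt a)}{g_u}\le\tfrac12(\sqrt a-a).$$
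This proves the claim.

Now sum over $v\in N(u)$. Part (i) follows from (3) and Lemma 3 with the weights $a+3y$. Part (ii) follows from Lemma 3 with the weights $a$, since (3) gives $y(N(u))\le\chi(N(u))$. $\square$

## 4. A linear inequality for edges, triangles and $K_4$

For $\kappa\ge0$, put
$$F(H)=T(H)+\tfrac12e(H)+\kappa Q(H).$$

**Theorem 6.** *Suppose that $\chi(H)\ge k$ and*
$$\kappa\le\tfrac1{40},\qquad \kappa(k-2)\le1,\qquad \kappa\,\alpha(H)\le\tfrac27.$$
*Then $F(H)\ge F(K_k)$. The inequality is strict if $k\ge4$ and $H$ contains no $K_k$.*

*Proof.* Fix $\kappa$ and induct on $k$. For $k\le3$, apply (P1). For $k\ge4$ we may assume that $H$ is $k$-critical and not complete. Suppose for a contradiction that $F(H)\le F(K_k)$. Let $n=|H|$, and set
$$d=k-1,\qquad\theta=\kappa(d-1)\le\min\Big(1,\frac{d-1}{40}\Big),\qquad\sigma=2\kappa\binom d3=\frac{\theta d(d-2)}3,$$
$$M=d^2+\sigma,\qquad B=d^2+\tfrac34\sigma+\tfrac12d,\qquad\rho=kB/M.$$
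Then $M=2F(K_k)-2F(K_{k-1})$ and $\rho M=6F(K_k)$. Define two vertex weights:
$$w_v=x_v^2+2\kappa Q(v),\qquad g_v=x_v^2+\tfrac32\kappa Q(v).$$
We have $x_v^2\ge\deg v\ge d$, and Lemma 3 gives $x_v^2\ge d^2/\alpha(H)\ge\frac72\kappa d^2$. Thus
$$w_v\ge g_v\ge x_v^2\ge\max\big(1,\tfrac72\theta\big)\,d.\tag{5}$$
Every independent set $I$ has $2F(H)=2F(H-I)+w(I)$. By induction,
$$2F(H)\ge2F(K_{k-1})+w(I),\qquad\text{and hence}\qquad w(I)\le M.\tag{6}$$

**Step 1: $H$ has no universal vertex, and $d\ge11$.**

Suppose $H$ is the join of a vertex and $H'$. Then
$$F(H)=F(H')+\kappa\big(T(H')+\tfrac12e(H')\big)+\big(1-\tfrac\kappa2\big)e(H')+\tfrac12|H'|.$$
By induction, (P1) and the minimum degree bound, each term is at least its value for $H'=K_{k-1}$. The last term is strictly larger. This contradicts $F(H)\le F(K_k)$.

So every indecomposable join factor of $H$ has chromatic number at least $3$, and (P2) gives $n\ge5k/3$. By (P3), $2e(H)/n\ge d+\frac{2(d-2)}{5d}$. Lemma 3 and (6) now give $M\ge d^2+\frac45(d-2)$. If $d\le10$, however, then $\sigma=\kappa d(d-1)(d-2)/3\le\frac34(d-2)$. Therefore $d\ge11$.

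**Step 2: reduction to one vertex.**

Let $I$ be an independent set maximising $g(I)$, and write $g(I)=\Lambda^2$. By (6), $\Lambda^2\le M\le\frac43d^2$. By Lemma 3, $e(H)\le n\Lambda/2$. Lemma 5 with $b=\Lambda/2\le d$ gives
$$6F(H)=\sum_vg_v+e(H)\le\sum_{u\in I}\big(g_u+\tfrac\Lambda2\big)(1+Z_u).$$
We will prove that
$$\big(g_u+\tfrac\Lambda2\big)(1+Z_u)<\rho\,w_u\qquad\text{for every }u\in I.\tag{7}$$
This gives $6F(H)<\rho\,w(I)$. On the other hand, $\rho\ge3k/4\ge3$, so (6) gives
$$6F(H)\ge\rho M-3\big(M-w(I)\big)\ge\rho\,w(I).$$
Thus (7) yields the desired contradiction.

**Step 3: proof of (7) when $g_u\le\frac5{12}M$.**

Take any $L\ge\sqrt M$. By Lemma 5(i) and $x_u^2\le g_u$, the left side of (7) is at most $g_uf(g_u)$, where
$$f(s)=\Big(1+\frac L{2s}\Big)\Big(1+\frac12\sqrt{L^2+3s}\Big).$$
It suffices to show that $f(g_u)<\rho$. The function $f$ is log-convex in $\log s$, because sums, products and positive powers preserve log-convexity. So its maximum on an interval occurs at an endpoint. To evaluate the endpoints we use
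$$f\big(\tfrac5{12}L^2\big)=\tfrac34L+1.9+\frac{1.2}L,\qquad f(s)\le\Big(1+\frac L{2s}\Big)\Big(1+\frac L2+\frac{3s}{4L}\Big).$$
Note also that $\rho$ is decreasing in $\sigma$.

Suppose $\theta\le\frac12$. Then $\sigma\le d^2/6$, so we may take $L=1.081d$, and $\rho\ge(27d+39)/28$. Here $d\le g_u\le\frac5{12}L^2$. Since $d\ge11$,
$$f(g_u)\le\max(0.84d+2.61,\ 0.82d+2.01)<\rho.$$

Suppose $\theta>\frac12$. Then $d\ge22$ and $\sigma\le d^2/3$, so we may take $L=1.155d$, and $\rho\ge(15d+21)/16$. By (5), $\frac74d\le g_u\le\frac5{12}L^2$. Hence
$$f(g_u)\le\max(0.77d+2.85,\ 0.87d+1.95)<\rho.$$

**Step 4: proof of (7) when $g_u>\frac5{12}M$.**

Drop the subscript $u$ from $g,w,x,Z$, and put
$$\tau=\kappa Q(u),\qquad\delta=\sigma-2\tau,\qquad p=\chi(N(u)),\qquad j=d-p,\qquad h=j-\frac{j^2}{2d}.$$
Thus $w=g+\tau/2=x^2+2\tau$ and $d^2-p^2=2dh$.

Since $u$ is not universal, $N(u)\cup\{u\}$ is $d$-colourable, so $j\ge1$. For the same reason, the maximal independent set $I$ has a second vertex. So (5) and (6) give
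$$M-w\ge\max\big(1,\tfrac72\theta\big)\,d.\tag{8}$$

We first show that
$$\delta\le\theta dh,\qquad M-w\le(2+\theta)dh.\tag{9}$$
By (8), $x^2\le d^2+\delta-d$, so $2T(u)\le d^2+\delta-2d$. Applying (P1) to $N(u)$ gives
$$Q(u)+\tfrac12T(u)\ge\binom d3+\frac{d^2-d}4-\frac12\sum_{i=p}^{d-1}i^2.$$
Use $\kappa i^2\le\theta i$ for $i\le d-1$, together with $\sum_{i=p}^{d-1}i=dh-j/2$, to obtain
$$\delta=2\kappa\Big(\binom d3-Q(u)\Big)\le\theta dh-\tfrac12(\theta j+\kappa d)+\tfrac\kappa2\delta.$$
Moreover $\theta j+\kappa d\ge\kappa\theta dh$. For $j=1$ this holds because $\theta h\le1$. For $j\ge2$ it holds because $\kappa dh\le\kappa(d-1)j\le j$. Therefore $(1-\frac\kappa2)\delta\le(1-\frac\kappa2)\theta dh$, which is the first part of (9).

The graph $N(u)$ has at least $p$ vertices and $\binom p2$ edges, so $x^2\ge p^2$. Hence $M-w=d^2+\delta-x^2\le2dh+\delta$, which proves the second part.

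Comparing (8) and (9) also shows that
$$j=1\quad\Longrightarrow\quad\theta\le\tfrac45.\tag{10}$$

Next we bound the two factors in (7). Since $g(I)\le w(I)-\tau/2$,
$$\Lambda^2\le M-\tfrac\tau2=d^2+\tfrac34\sigma+\tfrac14\delta.\tag{11}$$
As $g\le\Lambda^2$, it follows that $x^2\Lambda^2/g\le\Lambda^2-\frac32\tau\le d^2+\delta$. Lemma 5(ii) applies, because $g\,g_v\ge\frac5{12}M\cdot11>4\Lambda^2$ for all $v$. With (9) it gives
$$1+Z\le1+\tfrac12\big(\sqrt{d^2+\delta}+p\big)\le k-Y,\qquad\text{where } Y=\frac j2-\frac{\theta h}4>0.\tag{12}$$

For the other factor, we have the identity
$$\frac Mw\Big(g+\frac\Lambda2\Big)=B+\frac\delta4+\frac{\Lambda-d}2+E,\qquad\text{where } E=\frac{(\Lambda-\tau)(M-w)}{2w}.$$
By (9) and (11),
$$\Lambda-d\le\frac{\Lambda^2-d^2}{2d}\le\frac{\theta(d-2+j)}8.$$
Let $\iota=1$ if $\tau<\Lambda$, and $\iota=0$ otherwise. By (9) and $w>\frac5{12}M$,
$$E\le\iota\cdot\frac65\cdot\frac{(2+\theta)dh}{\sqrt M}.$$
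Both $B$ and $M$ are at least $d^2(1+\theta/4)$, and
$$\frac65\cdot\frac{2+\theta}{(1+\theta/4)^{3/2}}\le\frac65\cdot\frac{2+\theta}{1+3\theta/8}\le\frac65\cdot\frac{24}{11}<2.62.$$
Combining these estimates,
$$g+\frac\Lambda2\le\frac{wB}M\Big(1+\frac Xd\Big),\qquad\text{where } X=\frac\theta{4+\theta}\Big(h+\frac{d-2+j}{4d}\Big)+\frac{2.62\,\iota h}d.\tag{13}$$

By (12) and (13), the left side of (7) is at most $\rho w(1+X/d)(1-Y/k)$. It suffices to show that $X/d<Y/k$, or equivalently that
$$R:=\frac1j\Big(\frac{d+1}dX+\frac{\theta h}4\Big)<\frac12.$$
We always have $h\le j$ and $\frac{d-2+j}{4d}\le\frac j4$. There are four cases.

*Case 1: $11\le d\le28$.* Here $\frac{d+1}d\theta\le\frac d{40}$, so
$$R\le\frac{9d}{640}+\frac{2.86}d.$$
The right side is convex in $d$, and is less than $0.496$ at $d=11$ and at $d=28$.

*Case 2: $d\ge29$ and $\theta\le\frac34$.* Then
$$R\le\frac{30}{29}\Big(\frac3{19}\cdot\frac54+\frac{2.62}{29}\Big)+\frac3{16}<0.486.$$

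*Case 3: $d\ge29$ and $\iota=0$.* If $j=1$, then (10) gives $R\le\frac{30}{29}\cdot\frac14+\frac15<0.46$. If $j\ge2$, then $\frac{d-2+j}{4d}\le\frac j8$, so $R\le\frac{30}{29}\cdot\frac9{40}+\frac14<0.483$.

*Case 4: $\theta>\frac34$ and $\iota=1$.* Here $d\ge32$. By (9), $\theta dh\ge\sigma-2\tau>\sigma-2.31d$. Hence
$$j\ge h>\frac{d-2}3-3.08>\frac d5.$$
So $j\ge7$ and $h\le0.9j$. Also $\frac{d-2+j}{4d}\le\frac j{28}+\frac j{128}\le0.044j$. Therefore
$$R\le\frac{33}{32}\Big(\frac{0.944}5+\frac{2.62\cdot0.9}{32}\Big)+\frac{0.9}4<0.496.$$

This proves (7), and with it the theorem. $\square$

## 5. Proof of Theorem 2(b)

The next lemma removes the $K_4$ term. Its two-case argument is modelled on Keevash's proof [10] of the Lovász form of the Kruskal–Katona theorem.

**Lemma 7.** *Let $r\ge c+2$. If every edge of $G$ lies in at least $c\ge1$ triangles and $T(G)\le\binom r3$, then*
$$12\,Q(G)+c(r-2)\,e(G)\le3(r+c-3)\,T(G).$$
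*Equality holds for $G=K_r$.*

*Proof.* The equality is a direct computation. The inequality follows by summing, over all vertices $v$, the bound
$$3Q(v)\le(c-1)T(v)+\frac{r-2}2\big(2T(v)-c\deg v\big).\tag{14}$$

To prove (14), consider the graph $N=N(v)$. It has $T(v)$ edges, $Q(v)$ triangles and minimum degree at least $c$. Put $\ell(s)=\frac{c-1}2s+\frac{r-2}2(s-c)$. If each vertex of degree $s$ in $N$ lies in at most $\ell(s)$ triangles of $N$, then summing over $N$ gives (14).

Otherwise some vertex $z$, of degree $s$ in $N$, lies in more than $\ell(s)$ triangles of $N$. Since $\binom s2\le\ell(s)$ for $c\le s\le r-2$, we have $s>r-2$. The $s+1$ vertices consisting of $z$ and its neighbours in $N$ span at least $\ell(s)+s\ge\binom{r-1}2$ edges. Hence
$$T(v)\ge\binom{r-1}2,\qquad Q(v)\le T(G)-T(v)\le\binom{r-1}3.$$
The quantity $2T(v)-c\deg v$ is the sum of the nonnegative numbers $\deg_N(y)-c$ over $y\in N$. Restricting the sum to those $s+1$ vertices gives
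$$2T(v)-c\deg v\ge2(\ell(s)+s)-c(s+1)\ge(r-1)(r-2-c).$$
The last inequality is an equality at $s=r-2$, and its left side increases with $s$. So the right side of (14) is at least $(r-3)\binom{r-1}2=3\binom{r-1}3\ge3Q(v)$. $\square$

**Proof of Theorem 2(b).** By part (a) we may assume $r>2c+2\ge14$. Suppose that $G$ contains no $K_r$ and that $T(G)\le\binom r3$. Take
$$\kappa=\frac6{c(r-2)}\le\min\Big(\frac1{40},\frac1{r-2}\Big).$$
Then $F=T+\frac\kappa{12}\big(12Q+c(r-2)e\big)$, so Lemma 7 gives $F(G)\le F(K_r)$.

Run a descent from $H_r$ to the first $H_j$ with $\kappa\,\alpha(H_j)\le\frac27$. If $j=r$, then Theorem 6 gives $F(G)\ge F(H_r)>F(K_r)$, a contradiction.

So $j<r$. For $k>j$ we have $\alpha(H_k)>\frac27(r-2)$. By (1), and since $r\ge9$,
$$\tfrac52\varepsilon_k>\tfrac57(r-2)(k-1)\ge\tfrac13(2k-3)(k-1)\ge F(K_k)-F(K_{k-1}).$$
The last step uses $\kappa(k-2)\le1$. Now (2) and Theorem 6 give
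$$F(G)\ge F(H_j)+\Big(\frac c3+\frac12\Big)\sum_{k>j}\varepsilon_k>F(K_j)+\sum_{k>j}\big(F(K_k)-F(K_{k-1})\big)=F(K_r),$$
again a contradiction. $\square$

## 6. The case $t=4$

In this section $G$ is a *minimal* $K_4$-Ramsey graph, meaning that no proper subgraph is $K_4$-Ramsey. A red/blue colouring is *good* if it has no monochromatic $K_4$.

The next lemma shows that the edges of $G$ lie in more than five triangles on average. Its use of Hall's theorem follows the proof of Tarsi's lemma on minimal unsatisfiable formulas (see [1]).

**Lemma 8.** *For every vertex $v$ and every nonempty $X\subseteq N(v)$, at least $\frac52|X|+\frac32$ edges of the graph $N(v)$ meet $X$.*

*Proof.* Delete the edges $vx$ with $x\in X$, and fix a good colouring of the remaining graph. Call $Y\subseteq X$ *extendable* if the edges $vy$ with $y\in Y$ can be restored and coloured so that the colouring stays good. The empty set is extendable and $X$ is not. Let $Y$ be a minimal non-extendable set, and put $N'=N(v)\setminus(X\setminus Y)$.

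We show that at least $\frac52|Y|+\frac32$ edges of $N'$ meet $Y$. None of these edges meets $X\setminus Y$. The lemma then follows by induction on $|X|$, applied to $X\setminus Y$ if that set is nonempty.

A *threat* is a monochromatic triangle of $N'$ that meets $Y$ and whose vertices outside $Y$ are joined to $v$ in the colour of the triangle. A colouring of the edges from $v$ to $Y$ *defeats* a threat if some vertex of $Y$ in the threat is joined to $v$ in the other colour. An extension is good exactly when it defeats every threat.

Every $y\in Y$ lies in a red threat and in a blue threat. Indeed, $Y\setminus\{y\}$ is extendable, and both colours must then fail for $vy$.

Join two threats if they share an edge, and call the resulting connected classes *blocks*. Blocks are monochromatic and pairwise edge-disjoint. For a block $\beta$, define:

* $Y_\beta$, the set of vertices of $Y$ that lie in its threats;
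* $\ell_\beta\in\{1,2,3\}$, the least number of vertices of $Y$ in one of its threats;
* $m_\beta=|Y_\beta|-\ell_\beta+1$.

Every set of $m_\beta$ vertices of $Y_\beta$ meets all threats of $\beta$.

List the threats of $\beta$, starting with one that attains $\ell_\beta$, so that each later threat shares an edge with an earlier one. The first has at least $(\ell_\beta+3)/2$ edges meeting $Y$. Each further vertex of $Y_\beta$ brings two new such edges. So the number of edges of $\beta$ meeting $Y$ is at least
$$\tfrac12(\ell_\beta+3)+2\big(|Y_\beta|-\ell_\beta\big)=\tfrac12|Y_\beta|+\tfrac32m_\beta.$$
Since $\sum_\beta|Y_\beta|\ge2|Y|$, it remains to prove that $\sum_\beta m_\beta\ge|Y|+1$.

Suppose instead that $\sum_\beta m_\beta\le|Y|$. For a family $\mathcal A$ of blocks, write $Y_{\mathcal A}=\bigcup_{\beta\in\mathcal A}Y_\beta$ and $m_{\mathcal A}=\sum_{\beta\in\mathcal A}m_\beta$. Choose a maximal family $\mathcal A$ with $|Y_{\mathcal A}|<m_{\mathcal A}$, or take $\mathcal A=\emptyset$ if there is none. Then $Y_{\mathcal A}\ne Y$, so $Y_{\mathcal A}$ is extendable. A good extension to $Y_{\mathcal A}$ defeats all threats in $\mathcal A$.

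By the choice of $\mathcal A$, every family $\mathcal B$ of other blocks satisfies $|Y_{\mathcal B}\setminus Y_{\mathcal A}|\ge m_{\mathcal B}$. By Hall's theorem we can assign to each $\beta\notin\mathcal A$ a set of $m_\beta$ vertices of $Y_\beta\setminus Y_{\mathcal A}$, with these sets pairwise disjoint. Join the vertices assigned to $\beta$ to $v$ in the colour opposite to that of $\beta$. All threats are now defeated, so $Y$ is extendable. This is a contradiction. $\square$

Let $S$ be a subgraph of $G$, and let $\nu(S)$ be the number of vertices incident with an edge of $G$ outside $S$. Apply Lemma 8 at each such vertex $v$, with $X=\{x\in N(v):vx\notin E(S)\}$. This counts only triangles outside $S$, each at most three times. Hence
$$T(G)-T(S)\ge\tfrac53\big(e(G)-e(S)\big)+\tfrac12\nu(S).\tag{15}$$

**Proposition 9.** *If $\chi(G)\ge18$, then $G$ contains $K_{18}$ or $T(G)>\binom{18}3$.*

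*Proof.* We run a descent from $H_{18}$ to the first terminal graph $H_j$, choosing the sets $I_k$ as described below. By Lemma 4 we may assume $j<18$.

Fix $k>j$, and put $d=k-1\le17$ and $a=\alpha(H_k)$. Define
$$\lambda_k=\begin{cases}1,&a\ge5,\\ 3/5,&a=4,\\ 3/13,&a\le3,\end{cases}\qquad s_k=(1-\lambda_k)\big(T(H_k)-T(H_{k-1})\big)+\tfrac53\lambda_k\varepsilon_k-\binom d2.$$

Consider deleting a vertex of degree $y$ whose neighbourhood has independence number at most $b$. This removes $y$ edges and, by Lemma 3, at least $y^2/(2b)-y/2$ triangles. Its contribution to $s_k$ is therefore at least
$$\varphi(y,b)=\begin{cases}5y/3,&a\ge5,\\ y^2/(5b)+4y/5,&a=4,\\ 5y^2/(13b),&a\le3.\end{cases}$$
This function is increasing in $y\ge0$. For any choice of $I_k$ we get $s_k\ge a\varphi(d,a)-\binom d2$, which is nonnegative if $a\ge5$ or $d\le3$.

Since $H_k$ is not terminal, the remaining cases have $a\in\{3,4\}$ and $4\le d\le17$.

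Suppose first that some vertex $z$ of $H_k$ has $\alpha(N(z))=a$ and $\deg z\le d+a-2$. Choose $I_k\subseteq N(z)$. The degree of $z$ in $H_k-I_k$ lies between $d-a$ and $d-2$. Since $H_{k-1}$ has minimum degree at least $d-1$, it does not contain $z$. Thus
$$s_k\ge A_1:=a\varphi(d,a)+\varphi(d-a,a)-\tbinom d2.$$

If there is no such $z$, choose any $I_k$. Each $u\in I_k$ has $\alpha(N(u))\le a-1$ or $\deg u\ge d+a-1$. So $s_k\ge\min(A_2,A_3)$, where
$$A_2=a\varphi(d,a-1)-\tbinom d2,\qquad A_3=a\varphi(d+a-1,a)-\tbinom d2.$$

These quantities are as follows.

| | $A_1$ | $A_2$ | $A_3$ |
|---|---|---|---|
| $a=3$ | $(d-6)(d-15)/78$ | $(2d^2+13d)/26$ | $(-3d^2+53d+40)/26$ |
| $a=4$ | $(-5d^2+82d-48)/20$ | $d(111-7d)/30$ | $(-3d^2+49d+114)/10$ |

For $4\le d\le17$, the only negative values in the first row are those of $A_1$ at $d=7,\dots,14$. Their sum is $-120/78>-2$. The second row is nonnegative for $4\le d\le15$. Its minimum is $-0.8$ at $d=16$ and $-4.95$ at $d=17$.

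The independence number cannot increase along a descent. So $\sum_ks_k>-2$ if $\alpha(H_{18})\le3$, and $\sum_ks_k>-8$ otherwise. In both cases,
$$\sum_{k>j}s_k+17\lambda_{18}>0.\tag{16}$$

By (P2), $H_{18}$ has at least $35$ vertices. Each of them is incident with an edge meeting $I_{18}$. So (15) gives, for $j\le i\le17$,
$$T(G)\ge T(H_i)+\tfrac53\sum_{k>i}\varepsilon_k+17.$$
For $i=18$ we use $T(G)\ge T(H_{18})$ instead. Set $\lambda_j=0$ and $\lambda_{19}=1$. Multiply the $i$-th inequality by $\lambda_{i+1}-\lambda_i\ge0$ and sum over $j\le i\le18$:
$$T(G)\ge T(H_j)+\sum_{k>j}\Big(\binom{k-1}2+s_k\Big)+17\lambda_{18}.$$
By Lemma 4 and (16), the right side exceeds $\binom{18}3$. $\square$

## 7. Proof of Theorem 1, and more colours

Let $q\ge2$ and $t_1,\dots,t_q\ge3$. Call a graph *Ramsey* if every $q$-colouring of its edges contains a $K_{t_i}$ in colour $i$ for some $i$. Let $r$ be the corresponding Ramsey number. Every Ramsey graph contains a minimal one, $G$, which has two standard properties (see [6, Section 2]).

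* **$\chi(G)\ge r$.** Otherwise, take an edge-colouring of $K_{r-1}$ with no $K_{t_i}$ in colour $i$, and pull it back along a proper $(r-1)$-colouring of $G$. This shows that $G$ is not Ramsey.
* **Every edge $uv$ lies in at least $c=\sum_i(t_i-2)$ triangles.** Colour $G-uv$ with no $K_{t_i}$ in colour $i$. Giving $uv$ colour $i$ must complete such a clique. So, for each $i$, at least $t_i-2$ vertices are joined to both $u$ and $v$ in colour $i$.

**Proof of Theorem 1.** It suffices to consider a minimal $K_t$-Ramsey graph, for which $c=2(t-2)$.

* For $t=3$ we have $r=6$ and $c=2$. Apply Theorem 2(a).
* For $t=4$ we have $r=18$ by [9]. Apply Proposition 9.
* For $t\ge5$ we have $c\ge6$, and $r\ge r(K_5)\ge43$ by [4]. Apply Theorem 2(b).

Finally, $K_r$ is $K_t$-Ramsey and has exactly $\binom r3$ triangles. $\square$

The same two properties and Theorem 2 give the following.

**Corollary 10.** *Let $c=\sum_i(t_i-2)$. Suppose that $c\ge11$, or that $c\ge6$ and $r\ge42$. Then every Ramsey graph for $(K_{t_1},\dots,K_{t_q})$ contains $K_r$ or has more than $\binom r3$ triangles.*

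In particular, Theorem 1 holds for any number of colours when $t\ge4$. Indeed, for $q\ge3$ we have $c\ge6$. Joining three good colourings of $K_{17}$ by edges of a third colour shows that $r\ge52$.
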